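\documentclass{amsart}

\usepackage{amssymb,amsthm}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\PPD}{\mathbb{P}^1_D}
\newcommand{\mm}{\mathfrak{m}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[Pr\"ufer intersections and the projective line]{On Pr\"ufer intersections of valuation rings and the projective line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $D$ be a subring of a field $F$, and let $A$ be the intersection of an irreducible space $Z$ of valuation rings of $F$ containing $D$. Olberding proved that $A$ is a Pr\"ufer domain with quotient field $F$ exactly when every $D$-morphism $Z\to\PPD$ factors through an affine scheme. We give a short proof that treats both implications at once. It uses only the two standard charts of $\PPD$ and the universal property of the spectrum of a ring. We also shorten the proofs of his two criteria for $A$ to be a Pr\"ufer domain with torsion Picard group.
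\end{abstract}


\maketitle

\section{Introduction}

By a \emph{valuation ring of} a field $F$ we mean a subring that contains at least one of $t$ and $t^{-1}$ for every $0\ne t\in F$. A subring $A$ of $F$ is a \emph{Pr\"ufer domain with quotient field $F$} when all its localizations at prime ideals are valuation rings of $F$. Every such ring is an intersection of valuation rings of $F$, but so is every ring that is integrally closed in $F$, and one would like to tell from the valuation rings whether their intersection is Pr\"ufer. This article gives a simpler proof of the geometric answer found by Olberding \cite{Olb}.

We fix a field $F$ and a subring $D$, whose quotient field may be smaller than $F$. The valuation rings of $F$ that contain $D$ form the \emph{Zariski--Riemann space} of $F/D$, with topology generated by the sets $\{V: t\in V\}$, $t\in F$. We let $Z$ be an irreducible subspace, and we let $A=\bigcap_{V\in Z}V$ be its \emph{holomorphy ring}. Any subspace that has $F$ as a point is irreducible, so this includes the setting of \cite{Olb}. The background to Olberding's theorem is a series of sufficient conditions for $A$ to be Pr\"ufer.

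\smallskip

(1) It is enough that $Z$ be finite, by Nagata \cite[(11.11)]{N}.

\smallskip

(2) It is enough that a nonconstant monic polynomial $f$ over $D$ have no root in $F$ and satisfy $1/f(t)\in A$ for all $t\in F$, by Gilmer \cite[Theorem 2.2]{Gi}.

\smallskip

(3) It is enough that a nonconstant monic polynomial over $A$ have no root in the residue field of any $V\in Z\cup\{F\}$, by Roquette \cite[Theorem 1]{Ro}. Here and in (2), the Picard group of $A$ is torsion.

\smallskip

Olberding traced these results, among others, to a single criterion \cite[Theorem 3.1]{Olb}: $A$ is a Pr\"ufer domain with quotient field $F$ precisely when all $D$-morphisms $Z\to\PPD$ factor through affine schemes. His proof goes through the projective models of Zariski and Samuel. He embeds these models in projective space, compares morphisms from $Z$ to a separated scheme at the generic point, and uses invertible sheaves to factor each morphism into projective space through a model \cite[Remark 2.1, Lemma 2.2, Proposition 2.3]{Olb}. The two implications are then proved separately. A companion criterion, in terms of affine models that dominate projective models, appears in \cite[Theorem 6.6]{OlbAff}.

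Our proof needs no models, closed immersions, separatedness or invertible sheaves. One calculation in the charts of $\PPD$ (Lemma~\ref{coordinate}) identifies the morphisms from $Z$ with the elements $t$ of $F\cup\{\infty\}$. The same calculation identifies the morphisms from $\Spec(A)$ with those $t$ for which every $A_P$ contains $t$ or $t^{-1}$. Each side of the criterion then says that these two sets are equal (Theorem~\ref{main}). The remaining two theorems of \cite{Olb}, which concern the Picard group, are reproved as Theorems~\ref{torsion} and~\ref{local}. In the second, ordinary prime avoidance replaces a special coset version. All three statements are Olberding's, and what we offer is the simplification of their proofs.

The structure sheaf of $Z$ is given on nonempty open sets by $\OO_Z(U)=\bigcap_{V\in U}V$. Its stalk at $V$ is $V$, and its ring of global sections is $A$. All morphisms are morphisms of locally ringed spaces. The only result quoted in the proof of the main theorem, and one that \cite{Olb} also uses, is the universal property of the spectrum \cite[Tag 01I1]{Stacks}: for every locally ringed space $X$ and every ring $R$, taking global sections gives a bijection
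\begin{equation}\tag{$*$}\label{spec}
\Hom(X,\Spec(R))\longrightarrow \Hom(R,\OO_X(X)).
\end{equation}
In particular, the inclusion $D\subseteq A$ gives morphisms from $Z$ and from $\Spec(A)$ to $\Spec(D)$. A \emph{$D$-morphism} is a morphism over $\Spec(D)$.

\section{Morphisms into the projective line}

In this section $X$ denotes either $Z$ or $\Spec(A)$. We use only what the two have in common: $X$ is irreducible, its rings of sections over nonempty open sets are $D$-subalgebras of $F$, and the restriction maps between them are inclusions. Thus the stalks are also subrings of $F$. For $t\in F\cup\{\infty\}$, put
\[
X(t)=\{x\in X: t\in\OO_{X,x}\}.
\]
This set is open, and if it is nonempty, then $t$ is a section over it. We set $0^{-1}=\infty$ and $\infty^{-1}=0$, and note that $X(\infty)$ is empty.

With $T=T_1/T_0$, the line $\PPD=\operatorname{Proj}(D[T_0,T_1])$ is the union of the charts
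\[
U_0=\Spec(D[T])\quad\text{and}\quad U_1=\Spec(D[T^{-1}]),
\]
which meet in $\Spec(D[T,T^{-1}])$. Let $\phi:X\to\PPD$ be a $D$-morphism. Its \emph{coordinate} is the element $t\in F\cup\{\infty\}$ for which the maps on stalks satisfy
\[
\phi_x^\#(T)=t \ \text{ if } \phi(x)\in U_0,
\qquad
\phi_x^\#(T^{-1})=t^{-1} \ \text{ if } \phi(x)\in U_1.
\]
There is exactly one such $t$. Indeed, a section over a nonempty open set is a single element of $F$, so each chart with nonempty preimage prescribes one value of $t$. If both preimages are nonempty, then they meet, and the relation $T\cdot T^{-1}=1$ shows that the two values agree.

For $X=\Spec(A)$, the next lemma is the familiar description of the morphisms from an integral scheme to the projective line. For $X=Z$, it recovers the case $n=1$ of \cite[Proposition 2.3 and Remark 2.5]{Olb}.

\begin{lemma}\label{coordinate}
Let $t\in F\cup\{\infty\}$. There is at most one $D$-morphism $X\to\PPD$ with coordinate $t$, and there is one if and only if every stalk of $X$ contains $t$ or $t^{-1}$.
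\end{lemma}

\begin{proof}
Suppose that $\phi$ has coordinate $t$. We claim that $\phi^{-1}(U_0)=X(t)$. The inclusion $\subseteq$ holds by definition. For the other, let $x\in X(t)$; we may assume that $\phi(x)\in U_1$. Then $\OO_{X,x}$ contains both $t$ and $t^{-1}$, so the local homomorphism $\phi_x^\#$ sends $T^{-1}$ to a unit. Hence $T^{-1}$ is a unit at $\phi(x)$, which means that $\phi(x)\in U_0$. This proves the claim, and by symmetry $\phi^{-1}(U_1)=X(t^{-1})$. Therefore $X=X(t)\cup X(t^{-1})$, and by \eqref{spec} the restrictions of $\phi$ to these open sets (disregarding an empty one) are the $D$-morphisms
\[
X(t)\to U_0,\quad T\mapsto t,
\qquad\text{and}\qquad
X(t^{-1})\to U_1,\quad T^{-1}\mapsto t^{-1}.
\]
So $t$ determines $\phi$.

Conversely, suppose that $X=X(t)\cup X(t^{-1})$. By \eqref{spec}, the displayed formulas define $D$-morphisms. On $X(t)\cap X(t^{-1})$ the section $t$ is a unit, and both restrict to the $D$-morphism into $\Spec(D[T,T^{-1}])$ given by $T\mapsto t$. Thus they glue to a $D$-morphism with coordinate $t$.
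\end{proof}

Since the stalks of $Z$ are valuation rings of $F$, every $t\in F\cup\{\infty\}$ is the coordinate of exactly one $D$-morphism $Z\to\PPD$. We denote it by $\phi_t$.

\section{The geometrical criterion for Pr\"ufer domains}

We now obtain the main theorem by comparing the two cases of the lemma. The rest of the section treats the Picard group.

\begin{theorem}[{Olberding \cite[Theorem 3.1]{Olb}}]\label{main}
The following are equivalent.
\begin{itemize}
\item[(1)] $A$ is a Pr\"ufer domain with quotient field $F$.
\item[(2)] Every $D$-morphism $Z\to\PPD$ factors through an affine scheme.
\end{itemize}
\end{theorem}

\begin{proof}
Let $c:Z\to\Spec(A)$ be the $D$-morphism that corresponds under \eqref{spec} to the identity of $A$. By \eqref{spec}, every morphism from $Z$ to an affine scheme factors through $c$. So $\phi_t$ factors through an affine scheme if and only if $\phi_t=\psi\circ c$ for some $\psi:\Spec(A)\to\PPD$. Such a $\psi$ is automatically a $D$-morphism, since by \eqref{spec} this can be tested on global sections.

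The stalk maps $A_{c(V)}\to V$ of $c$ fix $A$, so they are inclusions of subrings of $F$. Composition with $c$ therefore preserves coordinates, and Lemma~\ref{coordinate} gives
\begin{align*}
&\phi_t\text{ factors through an affine scheme}\\
&\qquad\iff \text{some $D$-morphism $\Spec(A)\to\PPD$ has coordinate $t$}\\
&\qquad\iff \text{$t\in A_P$ or $t^{-1}\in A_P$ for each prime ideal $P$ of $A$.}
\end{align*}
Statement (2) asserts the first condition for all $t$, and (1) asserts the last for all $t$.
\end{proof}

Two ingredients of this argument come from the original proof. There, $\Spec(A)$ is the affine scheme used for (1) $\Rightarrow$ (2), and the proof of (2) $\Rightarrow$ (1) ends by asking which chart contains the image of a prime ideal.

For a homogeneous $f\in D[T_0,T_1]$ of positive degree, let $(\PPD)_f$ be the affine open set on which $f$ does not vanish. The next lemma is the part of \cite[Lemma 3.4]{Olb} that we need. It can be checked one valuation ring at a time.

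\begin{lemma}\label{power}
Let $t\in F$, and let $f\in D[T_0,T_1]$ be homogeneous of degree $d>0$. Then $\phi_t(Z)\subseteq(\PPD)_f$ if and only if $(1,t)^dA=f(1,t)A$.
\end{lemma}

\begin{proof}
Put $u=f(1,t)$, and let $V\in Z$. If $t\in V$, then $\phi_t(V)\in U_0$. As the stalk map is local, this point lies in $(\PPD)_f$ exactly when $u$ is a unit of $V$. If $t\notin V$, then $\phi_t(V)\in U_1$, and this point lies in $(\PPD)_f$ exactly when $f(t^{-1},1)=t^{-d}u$ is a unit of $V$. In both cases the condition says that $(1,t)^dV=uV$.

If this holds for all $V\in Z$, then $u\ne0$ and $t^i/u\in\bigcap_{V\in Z}V=A$ for $0\le i\le d$. Since $u\in(1,t)^dA$, we get $(1,t)^dA=uA$. The converse follows by extending this equality to each $V$.
\end{proof}

Neither the topology nor the sheaf of $Z$ depends on $D$, so $D=A$ is an admissible choice of base ring.

\begin{theorem}[{Olberding \cite[Theorem 3.5 and Corollary 3.6]{Olb}}]\label{torsion}
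Suppose that each $D$-morphism $Z\to\PPD$ has its image in $(\PPD)_f$ for some homogeneous $f\in D[T_0,T_1]$ of positive degree. Then $A$ is a Pr\"ufer domain with quotient field $F$ and torsion Picard group. When $D=A$, the converse holds.
\end{theorem}

\begin{proof}
The sets $(\PPD)_f$ are affine, so $A$ is a Pr\"ufer domain with quotient field $F$ by Theorem~\ref{main}. By Lemma~\ref{power}, every ideal $(a,b)A=a(1,b/a)A$ with $a\ne0$ has a principal power. The passage to more generators is classical; compare the proof of \cite[Theorem 2.2]{Gi}. Ideals $I,J$ of $A$ satisfy $(I+J)^n=I^n+J^n$, because locally one contains the other. So if $I^n=aA\ne0$, then $(I+bA)^n=(a,b^n)A$, which has a principal power. By induction on the number of generators, every nonzero finitely generated ideal has a principal power, and hence the Picard group is torsion.

For the converse, let $D=A$ and $t\in F$. The fractional ideal $(1,t)A$ is finitely generated and locally principal, hence invertible. Thus $(1,t)^dA=uA$ for some $d>0$ and some $u=\sum_{i=0}^d a_it^i$ with $a_i\in A$. Lemma~\ref{power} shows that $f=\sum_i a_iT_0^{d-i}T_1^i$ works for $\phi_t$. For the one remaining morphism $\phi_\infty$, take $f=T_1$.
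\end{proof}

The deductions of (1)--(3) of the introduction from these criteria can be found in \cite[Section 3]{Olb}.

\section{The case of a local base ring}

In this section $D$ is a local ring, not necessarily Noetherian, with maximal ideal $\mm$ and residue field $k$. A valuation ring in $Z$ \emph{dominates} $D$ if its maximal ideal contains $\mm$. For the next theorem, Olberding proves an avoidance lemma for cosets of homogeneous primes \cite[Lemma 4.1]{Olb}, adapting an argument of Gabber, Liu and Lorenzini. By passing to a graded subring, we can use instead the usual form of homogeneous prime avoidance \cite[Lemma 1.5.10]{BH}: if the ideal $B_+=\bigoplus_{i>0}B_i$ of a graded ring $B=\bigoplus_{i\ge0}B_i$ lies in none of finitely many prime ideals, then some homogeneous element of $B_+$ lies in none of them. The statement in \cite{Olb} also assumes that $D$ is integrally closed in $F$, but neither proof needs this.

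\begin{theorem}[{Olberding \cite[Theorem 4.2]{Olb}}]\label{local}
Suppose that all but finitely many members of $Z$ dominate the local ring $D$, and that the image of each $D$-morphism $Z\to\PPD$ omits some closed point of $\PPD$. Then $A$ is a Pr\"ufer domain with quotient field $F$ and torsion Picard group.
\end{theorem}

\begin{proof}
Let $\phi:Z\to\PPD$ be a $D$-morphism, and let $x$ be a closed point outside its image. Since $\PPD\to\Spec(D)$ is a closed map, $x$ lies in the closed fiber $\mathbb{P}^1_k$, where it is the only zero of an irreducible form $g\in k[T_0,T_1]$. Let $S=D[T_0,T_1]$, and let $B$ be the preimage of $k[g]$ under $S\to k[T_0,T_1]$. This is a graded subring of $S$ that contains $\mm S$.

The valuation rings that dominate $D$ map into the closed fiber. So $\phi(Z)$ has only finitely many points $P_1,\ldots,P_n$ off that fiber, and we regard them as homogeneous prime ideals of $S$. Let $P_0$ be the prime ideal $\mm S$. Then $B_+\not\subseteq P_0$, because $B_+$ contains a homogeneous lift of $g$. For $i\ge1$, choose $a\in\mm\smallsetminus P_i$ and a variable $T_j\notin P_i$; then $aT_j\in B_+\smallsetminus P_i$. Applying prime avoidance to the ideals $P_i\cap B$, we find a homogeneous $f\in B_+$ outside $P_0\cup\cdots\cup P_n$.

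The reduction of $f$ modulo $\mm$ is a nonzero homogeneous element of $k[g]$, so it is a nonzero scalar multiple of a power of $g$. Hence $(\PPD)_f$ contains every point of the closed fiber other than $x$. It also contains $P_1,\ldots,P_n$, so it contains $\phi(Z)$, and Theorem~\ref{torsion} applies.
\end{proof}

\end{document}
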